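# On the best rational approximation of the Fermi–Dirac function on a half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the best uniform approximation of the Fermi–Dirac function $1/(1+e^x)$ on $[-y,\infty)$, $y\ge0$, by real rational functions of degree $n$. We prove that the error is asymptotic to $2e^{-L}$, uniformly in $y$, in the whole range where it tends to zero. The exponent $L=L(n,y)$ is given by a Schwarz–Christoffel map. For $y=0$ it is expressed by Halphen's constant, and for $y\ge n^2$ it can be computed from $n+\frac12=\frac{2}{\pi^2}L\log(8ey/L)$. We also construct, from Hermite functions, approximants whose error is asymptotic to the minimal one. This answers a question of Moussa and shows that his empirical error bound is asymptotically valid but not sharp. The proofs combine a change of variable in Weber's equation with a projection of Carathéodory–Fejér type. We end with a comparison with published numerical values.

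## 1 Introduction and main results

The Fermi–Dirac function
$$f(x)=\frac1{1+e^x},$$
evaluated at a Hamiltonian matrix, gives the density matrix of a system of electrons at positive temperature. A standard way to compute this matrix is to replace $f$ by a rational function, each pole of which costs one shifted inversion. The spectrum lies in a half-line $[-y,\infty)$, where $y$ is the width of the occupied band divided by the temperature. The cost is therefore governed by the rate of rational approximation of $f$ on that half-line.

The question also joins two classical problems. For very large $y$, the function $f$ is close to a step function, whose best approximants were found by Zolotarev, see [1]. For $y=0$, the substitution $r\mapsto r/(1-r)$ leads to the approximation of $e^{-x}$ on $[0,\infty)$. There, Gonchar and Rakhmanov [5] proved that the $n$-th root of the minimal error tends to Halphen's constant $H=1/9.28902\ldots$. The finer formula $2H^{n+1/2}$ was predicted by Magnus [9] and proved by Aptekarev [2]. The rate $H$ was recently extended in [13] to a class of functions with finitely many poles. These results do not cover growing $y$, and $f$ has infinitely many poles, the nearest at distance $\pi$ from the half-line.

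Rational expansions of $f$ have been proposed in [7, 12, 14], among others. Using the conformal mapping quadratures of [6], Lin, Lu, Ying and E [8] reached accuracy $\epsilon$ on $[-y,y]$ with $O(\log y\,\log(1/\epsilon))$ poles. Moussa [10] computed the minimax approximants numerically and found that they need about four times fewer poles. He posed as an open problem the construction of an analytic approximant with accuracy close to the minimax one.

To state our results, put $I=[-y,\infty]$. Let $\mathcal R_n$ be the set of real rational functions with numerator and denominator of degree at most $n$, and define
$$E_n(y)=\inf_{r\in\mathcal R_n}\|f-r\|_I,\qquad \epsilon_n(y)=\inf_{r\in\mathcal R_n,\ r(\infty)=0}\|f-r\|_I .$$
The second quantity is the one tabulated in [10], where it is observed that the computed values with $y\ge10$ satisfy
$$\epsilon_n(y)\le 2\exp\Big(-\frac{\pi^2n}{2\log\pi y}\Big).\tag{1.1}$$
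To our knowledge, neither this bound nor an asymptotic formula for the error has been proved.

For $0<\beta\le\infty$, consider the polygon
$$\Pi_\beta=\big(\{|\operatorname{Re}p|<1\}\cup\{\operatorname{Re}p\cdot\operatorname{Im}p>0\}\big)\setminus\{\pm(1+is):s\ge\beta\}.$$
Up to a positive factor, there is a unique even two-to-one holomorphic map $Z$ of $\Pi_\beta$ onto the upper half-plane $\mathbb C_+$ such that $Z(\pm1)=\infty$ and $Z(-is)\to0$ as $s\to+\infty$. We associate with it the numbers
$$y=-\lim_{s\to+\infty}Z(s),\qquad N=\frac1\pi\int_0^1\operatorname{Im}Z(s)\,ds,\qquad L=\int_0^\infty\operatorname{Im}Z(is)\,ds.\tag{1.2}$$
We will see that $\beta$ and the factor can be chosen so that $y\ge0$ has any prescribed value and $N=n+\frac12$. This defines $L=L(n,y)$.

**Theorem 1.1.** *As $n/\log(2+y)\to\infty$, uniformly for $y\ge0$,*
$$E_n(y)=(2+o(1))e^{-L},\qquad \epsilon_n(y)=(2+o(1))e^{-L}.$$

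**Remark 1.2.** The condition $n/\log(2+y)\to\infty$ is equivalent to $L\to\infty$. Since $E_n(y)$ decreases with $n$, the theorem shows that it is also equivalent to $E_n(y)\to0$. The theorem further shows that $L$ does not depend on the choice of $Z$: two maps with the same $y$ and $N$ but different $L$, multiplied by large odd integers, would contradict it.

The next theorem provides the approximants. Let $H_n$ be the Hermite polynomial, and set
$$\psi_+(\zeta)=H_n(\zeta)e^{-\zeta^2/2},\qquad \psi_-(\zeta)=\frac{e^{\zeta^2/2}}{2\pi i}\int_{\mathbb R}\frac{H_n(s)e^{-s^2}}{s-\zeta}\,ds,\qquad T=\frac{\psi_-}{\psi_+},$$
where $\psi_-$ is continued from $\mathbb C_+$ to an entire function. Let $\Omega=\mathbb C\setminus[-y,\infty)$. In Proposition 3.2 we define a holomorphic function $\zeta_0$ on $\Omega$ by
$$2\int_{\sqrt{2n+1}}^{\zeta_0(z)}\sqrt{s^2-2n-1}\,ds=\int_{Z(0)}^zZ^{-1}(s)\,ds .$$

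**Theorem 1.3.** *For $n/\log(2+y)$ large, the function $T(\zeta_0(z))/\big(T(\zeta_0(z))+e^z\big)$ has exactly $n$ poles in $\Omega$, counted with multiplicity. Let $r_n$ be the sum of its principal parts and of the constant $2(-1)^ne^{-L}$. Then $r_n\in\mathcal R_n$ and*
$$\|f-r_n\|_I=(1+o(1))E_n(y).$$

A variant that vanishes at infinity is given in Section 5.1. In the two extreme regimes, the exponent simplifies.

**Corollary 1.4.** *Assume that $n/\log(2+y)\to\infty$.*

(i) *If $y=0$, then $e^{-L}=H^{n+1/2}$.*

(ii) *If $y\ge n^2$, Theorem 1.1 holds with $L$ replaced by the smaller positive root $L_*$ of*
$$\frac{2}{\pi^2}\,L_*\log\frac{8ey}{L_*}=n+\frac12 .\tag{1.3}$$

(iii) *If $y\ge10$, then (1.1) holds with $2+o(1)$ in place of $2$. If moreover $\log y=O(\sqrt n)$, the ratio of the two sides of (1.1) tends to zero.*

We do not prove (1.1) for every individual pair $(n,y)$.

Our method is to build a function, meromorphic in $\Omega$, whose difference with $f$ is nearly circular on the cut, and then to keep its rational part. This is the principle of the Carathéodory–Fejér method [15], which Magnus [9] applied to the exponential. We do not use the orthogonal polynomials of [2, 5].

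In Section 2 we study the map $Z$ and a phase function derived from it. The meromorphic function is constructed in Section 3, and its rational part is analysed in Section 4. Section 5 contains the proofs of the main results, and Section 6 a comparison with the values computed in [10].

## 2 A conformal map and the phase function

In this section, $c$ and $C$ denote positive constants independent of $\beta$ and of the normalization of $Z$.

### 2.1 The Schwarz–Christoffel formula

A Riemann map of $\Pi_\beta$ onto the unit disk that fixes $0$ is odd, and $Z$ is a Möbius transform of its square. Put
$$\lambda=Z(0),\qquad \mu=|\lambda|,\qquad R(z)=(z-\lambda)(z-\bar\lambda),\qquad u=\sqrt{z+y},\qquad u_*=\sqrt{y+\mu},$$
with $\operatorname{Im}u>0$ in $\Omega$ and $\sqrt R>0$ on the real axis.

The inverse $p(z)$ of $Z$ has two opposite branches, ramified at $\lambda$. Near the real axis we use the branch that maps $(0,\infty)$ onto the half-line $1-i(0,\infty)$. It maps $(-y,0)$ onto the two sides of the slit with tip $-1-i\beta$, and $(-\infty,-y)$ onto $(-\infty,-1)$. Hence
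$$p(x)=\operatorname{sgn}x-i\rho(x),\qquad \rho(x)>0,\qquad x>-y,\ x\neq0 .$$
The function $p'^2$ is real on $\mathbb R$, so it is rational by reflection. Its zeros and poles are read off from the angles of $\Pi_\beta$, which gives
$$p'(z)=\frac{i(Az+B)}{z\,u^3\sqrt{R(z)}},\qquad A>0,\qquad B=\frac2\pi\mu y^{3/2}.\tag{2.1}$$

We add the limiting case $\beta=0$. Then $\Pi_0$ is the strip $|\operatorname{Re}p|<1$, $y=\infty$, $Z=i\mu/\cos(\pi p/2)$ and $\rho(x)=\frac2\pi\operatorname{arcsinh}(\mu/|x|)$.

**Lemma 2.1.** *Let $\mu=1$. The map $Z$, the number $y\in[0,\infty]$ and the ratio $A/(1+y)^{3/2}$ depend continuously on $\beta\in[0,\infty]$. We have $y=0$ only for $\beta=\infty$ and $y=\infty$ only for $\beta=0$. Moreover, $\operatorname{Im}\lambda\ge c$.*

*Proof.* The functions $1-\frac1\pi\arg Z$ and $\frac1\pi\arg(Z+y)$ are the harmonic measures in $\Pi_\beta$ of $\pm(1-i(0,\infty))$ and of $\pm(1,\infty)$. Only the slits move with $\beta$, and these harmonic measures vary continuously, locally uniformly. The first determines $Z$ and the second determines $y$. The statement about $A$ follows from (2.1), and the last one from the compactness of $[0,\infty]$. $\square$

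### 2.2 The density $\rho$

We parametrize the two sides of the cut by $u\in\mathbb R\cup\{\infty\}$, or by $t\in[-\pi,\pi]$, where
$$u=u_*\tan\frac t2,\qquad x=u^2-y .$$
Then $e^{it}$ is the boundary value of a conformal map of $\Omega$ onto the unit disk. Define
$$\theta=\operatorname{sgn}(u)\int_{-y}^x\rho,\qquad \ell=\frac{\mu+|x|}{u^2+u_*^2},\qquad \Lambda=\frac{|u|\,(\mu+|x|)\,\rho(x)}{\mu u_*},$$
so that
$$\frac{d\theta}{dt}=\frac{\mu\Lambda}{\ell},\qquad \frac{d\theta}{du}=\frac{2\mu u_*\Lambda}{\mu+|x|}.\tag{2.2}$$
As functions of $t$, both $\ell$ and $\Lambda$ depend only on $\beta$. Since
$$\ell=\mu u_*^{-2}\cos^2\tfrac t2+\big|\sin^2\tfrac t2-yu_*^{-2}\cos^2\tfrac t2\big|,$$
the function $\ell$ is uniformly Lipschitz and $0<\ell\le1$. Let $\pm t_0$ be the points where $x=0$, and put $\gamma=2\sqrt y/(\pi u_*)$.

**Lemma 2.2.** *We have $\Lambda\ge c$ and*
$$\Lambda(t)=\Lambda_0(t)+\gamma\log^+\frac{\gamma\,\ell(t_0)}{\big||t|-t_0\big|}.\tag{2.3}$$
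*Here $|\Lambda_0|\le C$, and $\Lambda_0(t)-\Lambda_0(t')\to0$ as $|t-t'|/\ell(t)\to0$, uniformly in $\beta$. For $y=0$ the logarithmic term is absent.*

*Proof.* Take $\mu=1$. We use three representations of $\rho$.

(a) In $\mathbb C_+\cap\{|z|>1\}$, take the branch of $p$ that tends to $1$ at infinity, and set $G=i(p-1)u/u_*$. This function is real on the real axis and bounded near $-y$. It therefore extends holomorphically to $|z|>1$, with a simple zero at infinity, and
$$u\rho(x)=u_*|G(x)|,\qquad |x|>1 .$$
By (2.1) and Lemma 2.1, $G$ is uniformly bounded on $|z|=3/2$. By Vitali's theorem, it depends continuously on $\beta$. For $\beta=0$ it equals $\frac2\pi\operatorname{arcsinh}(1/z)$.

(b) If $y\ge4$, then (2.1) gives
$$\rho(x)=\tfrac2\pi\log(1/|x|)+G_1(x),\qquad |x|\le3,$$
where $G_1$ is uniformly Lipschitz and continuous in $\beta$.

(c) If $y\le4$, the function $G_2=iu\big(p-1-\frac{2i}\pi\log\frac{u-\sqrt y}{u+\sqrt y}\big)$ is real on the real axis and bounded near $0$ and $-y$. It extends holomorphically to a fixed neighborhood of $[-4,3]$. By the maximum principle, it is uniformly bounded there and continuous in $\beta$. We have
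$$u\rho(x)=G_2(x)+\frac2\pi\,u\log\Big|\frac{u+\sqrt y}{u-\sqrt y}\Big|,\qquad u\geq0 .$$

For each $\beta$, the function $\Lambda$ is positive on $I$. At $x=-y$ and $x=\infty$ this follows from the exponents in (2.1). By (a)–(c), $\Lambda$ is lower semicontinuous in $(\beta,x)$, and compactness gives $\Lambda\ge c$.

For $|x|\ge2$ we have $|d(1/x)/dt|\le C/\ell$. For $|x|\le3$ we have $|dx/dt|+|du/dt|\le C/\ell$. Together with (a)–(c), this gives (2.3). In case (c), one also uses that $s\log\big|\frac{s+1}{s-1}\big|-\log^+\frac1{|s-1|}$ is continuous on $[0,\infty]$, with $s=u/\sqrt y$. $\square$

### 2.3 The phase function

We define $\chi(z)=\int_\lambda^zp(s)\,ds$. Like $p$, it has two opposite branches, and it vanishes like $(z-\lambda)^{3/2}$ at $\lambda$.

**Lemma 2.3.** (i) *On the upper side of $I$,*
$$\chi(x)=|x|-L+i(\pi N-\theta),\qquad\text{and}\qquad\int_I\rho=2\pi N .$$
*On $(-\infty,-y]$ we have $\operatorname{Im}\chi=\pi N$. The branch with $p\to1$ satisfies $\chi(z)=z-L-i\pi N+o(1)$ as $z\to\infty$.*

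(ii) *The point $x_0\in I$ where $\chi$ is real satisfies $|x_0|<L$.*

(iii) *We have $L\asymp\mu$, and $|\chi(x)|\ge c(\mu+|x|)$ on $I$. For $|x|\le2L$ we have $|\chi(x)|\le C\mu$. There is a constant $c_0>0$ such that $D=c_0\mu$ satisfies $D\le\pi N/4$ and, for every $x\in I$,*
$$\operatorname{Re}\chi(x)\le-2D\qquad\text{or}\qquad\operatorname{sgn}(x)\operatorname{Im}\chi(x)\le-2D .\tag{2.4}$$

*Proof.* Write $\chi=pZ(p)+\xi(p)$ with $\xi(p)=-\int_0^pZ$. Since $Z$ is real on $\partial\Pi_\beta$, the real part of $\xi$ is constant on each vertical side, and its imaginary part is constant on each horizontal side. At the end $-i\infty$, the function $Z$ is $O(p^{-2})$. Hence $\operatorname{Re}\xi=\operatorname{Re}\xi(-i\infty)=-L$ on the sides that correspond to $I$. Also $\operatorname{Im}\xi(\mp1)=\pm\pi N$. This proves (i).

The function $\chi^2$ is holomorphic in $\mathbb C_+$ and has a triple zero at $\lambda$. The argument of $\chi$ therefore increases by at least $3\pi$ along the boundary of a large half-disk. The half-circle contributes $\pi$ in the limit. Along the real axis, $\chi$ goes from $+\infty+i\pi N$ to $+\infty-i\pi N$ and meets $\mathbb R$ only at $\chi(x_0)=|x_0|-L$. If this value were positive, the real axis would contribute $0$. The same would be true if it were zero, after indenting the contour at $x_0$. This proves (ii).

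For $\mu=1$, the representations (a)–(c) show that $L$ and $x_0$ are continuous in $\beta\in[0,\infty]$. For $\beta=0$ we have $L=1$ and $x_0=0$. So $L\asymp\mu$ and $|x_0|\le L-c\mu$. By Lemma 2.2, on $I\cap[-2L,2L]$ we have $\rho\ge c$ and $\int\rho\le C\mu$. Assertion (iii) follows. $\square$

**Lemma 2.4.** *As $y/\mu\to\infty$,*
$$L=\mu\big(1+O(\mu/y)\big),\qquad N=\frac{2}{\pi^2}\,L\log\frac{8ey}{L}\,\big(1+O(L/y)\big).\tag{2.5}$$

*Proof.* Take $\mu=1$ and $\lambda=e^{i\alpha}$. Comparing (2.1) with (a) at infinity gives $A=O(\sqrt y)$. Thus $p'=\frac{2i}{\pi z\sqrt R}(1+O(|z|/y))$ for $|z|\le2$. Integration from $\lambda$ yields
$$p(z)=1-\frac{2i}\pi\operatorname{arcsinh}\frac{1/z-\cos\alpha}{\sin\alpha}+O(1/y),\qquad L=\operatorname{Re}\int_\lambda^0zp'(z)\,dz=1+O(1/y).$$
Since $G(\infty)=0$, the maximum principle in $|z|\ge2$ gives $\cos\alpha=O(1/y)$. Schwarz's lemma then gives $G(z)=\frac2\pi\operatorname{arcsinh}(1/z)+O(1/(y|z|))$ there. Consequently,
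$$2\pi N=\frac2\pi\int_{-y}^\infty\sqrt{\frac y{x+y}}\,\operatorname{arcsinh}\frac1{|x|}\,dx+O\Big(\frac{\log y}y\Big).$$
The function $\operatorname{arcsinh}(1/|x|)-|x|^{-1}\mathbf 1_{|x|>1}$ is $O(|x|^{-3})$ at infinity and has integral $2\log(2e)$ over $\mathbb R$. The term $|x|^{-1}\mathbf 1_{|x|>1}$ contributes $2\log(4y)+O(1/y)$. The integral above is thus $2\log(8ey)+O(1/y)$. $\square$

The ratio $y/N$ is continuous in $\beta\in(0,\infty]$, vanishes at $\beta=\infty$, and tends to infinity as $\beta\to0$. Every pair $(y,N)$ is therefore attained. We also obtain
$$N\asymp L\log(2+y/L),\tag{2.6}$$
which shows that $L\to\infty$ if and only if $n/\log(2+y)\to\infty$.

From now on, we work along an arbitrary sequence of pairs $(n,y)$ with $N=n+\frac12$ and $L\to\infty$. We write $\nu=2n+1$ and $\sigma=e^{-L}$.

## 3 Construction of the meromorphic approximant

### 3.1 Hermite functions

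The functions $\psi_+$, $\psi_-$ and $\psi_0=\psi_--\psi_+$ solve Weber's equation $\psi''=(\zeta^2-\nu)\psi$. For $\operatorname{Im}\zeta<0$, the function $\psi_0$ is given by the integral that defines $\psi_-$ in $\mathbb C_+$. The three solutions decay in the directions $+\infty$, $+i\infty$ and $-i\infty$ respectively. Moreover $\psi_\pm(-\bar\zeta)=(-1)^n\overline{\psi_\pm(\zeta)}$.

Let
$$\phi(\zeta)=2\int_{\sqrt\nu}^\zeta\sqrt{s^2-\nu}\,ds .$$
For fixed $n$, expansion of the Cauchy integral gives, as $\zeta\to\infty$ and with the branch $\phi\sim\zeta^2$,
$$T\sim i\kappa_ne^{\phi}\quad\big(-\tfrac\pi8\le\arg\zeta\le\tfrac{5\pi}8\big),\qquad T-1\sim i\kappa_ne^{\phi}\quad\big(-\tfrac{5\pi}8\le\arg\zeta\le0\big).\tag{3.1}$$
Here $\kappa_n=2^{-n-1}\pi^{-1/2}n!\,(4e/\nu)^{\nu/2}$, which is $1+O(1/n)$ by Stirling's formula.

Three arcs on which $\phi$ is real leave $\sqrt\nu$, towards $-i\infty$, $+\infty$ and $+i\infty$. They cut the half-plane $\operatorname{Re}\zeta>0$ into three domains. The function $\phi$ maps these conformally onto $\operatorname{Im}\phi<0$, $\operatorname{Im}\phi>0$ and $0<\operatorname{Im}\phi<\pi N$, the last domain being adjacent to the imaginary axis. We join the first and the last domain along the arc going to $-i\infty$, and reflect in the imaginary axis. This defines an inverse $\phi^{-1}$ on
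$$\mathcal U=\{\operatorname{Im}\chi<\tfrac32\pi N\}\setminus[0,\infty).$$
We put $\tau_+=T-1$ and $\tau_-=1-1/T$, and
$$\mathcal V_\pm=\{\chi\in\mathcal U:\ \operatorname{Re}\chi\le-D\ \text{ or }\ \pm\operatorname{Im}\chi\le-D\}.$$

**Lemma 3.1.** *There is a number $\kappa\ne0$, depending only on $n$, such that for $\chi\in\mathcal V_\pm$ and $\zeta=\phi^{-1}(\chi)$,*
$$\psi_\pm(\zeta)=\kappa\,\phi'(\zeta)^{-1/2}e^{-\chi/2}\big(1+O(1/D)\big),\qquad \tau_\pm(\zeta)=ie^{\chi}\big(1+\eta_\pm(\chi)\big),$$
*with $\eta_\pm=O(1/D)$. If $\pm\operatorname{Im}\chi\le-D$, then $\eta_\pm'(\chi)=O(|\chi|^{-2})$.*

*Proof.* This is the Liouville–Green method, see [11, Ch. 6]. In the variable $\chi$, the function $W=\phi'^{1/2}\psi$ satisfies
$$W''=\big(\tfrac14+q\big)W,\qquad q=-\frac{3\zeta^2+2\nu}{16(\zeta^2-\nu)^3}.$$
As a function of $\zeta/\sqrt\nu$, the product $q\chi^2$ is independent of $n$. It has finite limits at the turning point and at infinity, so $|q|\le C|\chi|^{-2}$ in $\mathcal U$.

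The functions $\phi'^{1/2}\psi_0$ and $\phi'^{1/2}\psi_\pm$ are constant multiples of $e^{\chi/2}v_0$ and $e^{-\chi/2}v_\pm$, where
$$v_0(\chi)=1+\int_{-\infty}^\chi(1-e^{s-\chi})\,qv_0\,ds,\qquad v_\pm(\chi)=1+\int_\chi^{+\infty}(1-e^{\chi-s})\,qv_\pm\,ds .$$
The first path is horizontal. The second goes vertically to the line $\pm\operatorname{Im}s=-D$ if necessary, and then horizontally. On these paths $\operatorname{Re}s$ is monotone and $\int|q|\,|ds|\le C/D$. Hence $v_0$ and $v_\pm$ are $1+O(1/D)$.

If $\pm\operatorname{Im}\chi\le-D$, both paths are horizontal, and differentiation gives
$$|v_0'|+|v_\pm'|\le C\int_{\mathbb R}e^{-|s|}|\chi+s|^{-2}\,ds\le C|\chi|^{-2}.$$

It remains to compare the three constants. Since $T\to1$ as $\chi\to-\infty$, those of $\psi_+$ and $\psi_-$ have ratio $1+O(1/D)$. Letting $\chi\to-i\infty$ in (3.1), we see that those of $\psi_0$ and $\psi_+$ have ratio $i\kappa_n$. As $\tau_\pm=\psi_0/\psi_\pm$, the lemma follows. $\square$

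### 3.2 The change of variable

**Proposition 3.2.** *There is a holomorphic function $\zeta_0$ on $\Omega$, continuous up to each side of $[-y,\infty)$, with the following properties.*

(i) *$\zeta_0(\bar z)=-\overline{\zeta_0(z)}$, and $\operatorname{Re}\zeta_0>0$ in $\mathbb C_+$.*

(ii) *The only zeros of $\zeta_0^2-\nu$ are simple zeros at $\lambda$ and $\bar\lambda$.*

(iii) *On the upper side of $I$, we have $\zeta_0=\phi^{-1}(\chi)$.*

(iv) *As $z\to\infty$ in $\overline{\mathbb C}_+$, we have $\phi(\zeta_0)=z-L-i\pi N+o(1)$ for the branch $\phi\sim\zeta^2$, and $\arg\zeta_0\ge-o(1)$.*

*Proof.* Three arcs on which $\chi$ is real leave $\lambda$. As $p\ne0$ elsewhere, $\chi$ is monotone on them and they tend to the boundary of $\mathbb C_+$. By Lemma 2.3(i), the only possible ends are $x_0$ and the two ends of a curve $\operatorname{Im}z=\pi N+o(1)$ near infinity. Each end at infinity carries a single arc, and by the maximum principle two arcs cannot both end at $x_0$. So there is exactly one arc for each end.

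These arcs divide $\mathbb C_+$ into a domain $\Omega_1$ adjacent to $(x_0,\infty)$, an upper domain $\Omega_2$, and a domain $\Omega_3$ adjacent to $(-\infty,x_0)$. In $\Omega_1$ and $\Omega_3$, continue $\chi$ from the real axis. In $\Omega_2$, take the branch $\chi\sim z$. The maximum principle gives
$$\operatorname{Im}\chi<0\ \text{ in }\Omega_1,\qquad \operatorname{Im}\chi>0\ \text{ in }\Omega_2,\qquad 0<\operatorname{Im}\chi<\pi N\ \text{ in }\Omega_3 .$$

In each $\Omega_j$, define $\zeta_0$ by $\phi(\zeta_0)=\chi$, using the corresponding domain of Section 3.1. By Lemma 2.3(ii), $\chi<0$ on the arc ending at $x_0$. On the other two arcs, seen from $\Omega_1$ and $\Omega_3$, we have $\chi>0$. The signs of $\phi$ on its three arcs are the same, so the three definitions fit together. The function $\zeta_0$ is conformal at $\lambda$, because $\chi$ and $\phi$ both vanish to order $3/2$. It is purely imaginary on $(-\infty,-y)$, and we extend it to $\Omega$ by reflection. Property (iv) follows from Lemma 2.3(i). $\square$

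### 3.3 Slowly varying amplitudes

We call a sequence of absolutely continuous functions $a(t)$ on the circle *slowly varying* if
$$\sup|a|+\int|da|=O(1)\qquad\text{and}\qquad|da|\le o(1)\,d\theta .$$
This class is closed under sums, products and exponentiation. For $\operatorname{Im}w>0$, set
$$\mathcal P_w(u)=\frac i{u-\bar w}+\frac i{u+w},\qquad P_w(u)=\operatorname{Re}\mathcal P_w(u)=\frac{2\operatorname{Im}w\,(u^2+|w|^2)}{|u^2-w^2|^2}\quad(u\in\mathbb R).$$
Let $w_1=\sqrt{y+i}$, $w_2=\sqrt{y+\lambda}$ and $w_3=iu_*$.

**Lemma 3.3.** *If $a$ is continuous and uniformly bounded, and $|da/du|\le C(P_{w_1}+P_{w_2}+P_{w_3})$, then $a$ is slowly varying.*

*Proof.* Each $P_w$ has integral $2\pi$, so it suffices to show that $P_{w_j}=o(d\theta/du)$ uniformly. We have $P_{w_3}=dt/du$ and $P_{w_2}\le Cu_*/(\mu+|x|)$. By (2.2), both are $O(\mu^{-1}d\theta/du)$.

Next, $P_{w_1}\le C|w_1|/(1+|x|)$, so that
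$$\frac{P_{w_1}}{d\theta/du}\le C\,\frac{|w_1|}{u_*\Lambda}\cdot\frac{\mu+|x|}{\mu(1+|x|)} .$$
For $|x|\ge\sqrt\mu$, the last factor tends to zero. Let $|x|\le\sqrt\mu$. If $y\le\mu/\log\mu$, then $|w_1|/u_*\to0$. Otherwise $\gamma\ge c(\log\mu)^{-1/2}$ and the logarithm in (2.3) exceeds $c\log\mu$, so that $\Lambda\to\infty$. $\square$

The lemma applies to any fixed Lipschitz function of $x$ whose derivative is $O(e^{-|x|})$. In particular, it applies to
$$k(x)=2\log(1+e^{-|x|}),\qquad\text{for which}\qquad \frac{e^x}{(1+e^x)^2}=e^{-|x|-k(x)}.$$

To adjust the size of the error locally, we allow a correction of the phase. A rational function $Q(u)$ is *admissible* if:

- it is real on the imaginary axis and $O(u^{-2})$ at infinity;
- it has at most four poles, counted with multiplicity, all of the form $\bar w$ or $-w$ with $w\in\{w_1,\sqrt{y+iK},w_3,Kw_3\}$ for a fixed $K\geq1$;
- the function $\delta=Q\sqrt R$ is uniformly bounded for real $u$.

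Constants may now depend on $K$ and on this bound.

**Lemma 3.4.** *If $Q$ is admissible, then $\delta$ is slowly varying. It is real at $u=0$ and $u=\infty$.*

*Proof.* Let $R_1=(u-\bar w_2)(u+w_2)$. For real $u$ we have $|R_1|=\sqrt R$, so $\delta=R_1Q\cdot|R_1|/R_1$. The derivative of the last factor has modulus $P_{w_2}$.

A rational function $V$, bounded on $\mathbb R$ and with poles $a_j$ in the lower half-plane, satisfies
$$|V'(u)|\le\|V\|_{\mathbb R}\sum_j\frac{2|\operatorname{Im}a_j|}{|u-a_j|^2},\qquad u\in\mathbb R,$$
see [3]. We apply this to $V=R_1Q$. Since $P_{\sqrt{y+iK}}\le CP_{w_1}$ and $P_{Kw_3}\le CP_{w_3}$, Lemma 3.3 applies. The last assertion holds because $Q$ is real on the imaginary axis. $\square$

### 3.4 The meromorphic approximant

For admissible $Q$, define
$$\zeta=\zeta_0+\frac{\delta}{\phi'(\zeta_0)},\qquad \Theta(z)=\frac{T(\zeta(z))}{T(\zeta(z))+e^z},\qquad g=\Theta-f .$$
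Both $\delta$ and $\phi'(\zeta_0)$ have square root singularities at $\lambda$ and $\bar\lambda$. By Proposition 3.2(ii), their quotient is holomorphic in $\Omega$, so the correction does not require moving $\lambda$. This way of absorbing a square root term of the phase into an analytic shift of the variable is the one used for an Airy parametrix in [4, Section 4.5].

The quotient is purely imaginary on $(-\infty,-y)$. Hence $\Theta(\bar z)=\overline{\Theta(z)}$, and $g(-t)=\overline{g(t)}$ on the cut.

**Proposition 3.5.** *For $L$ large, $\Theta$ has exactly $n$ poles in $\Omega$ and is continuous up to the two sides of $I$, including at infinity. On the cut,*
$$g=\sum_{m\ge1}\sigma^ma_me^{-im\theta},\qquad a_1=(-1)^{n+1}e^{\delta-k}\big(1+o(1)\big),\tag{3.2}$$
*where the functions $C^{-m}a_m$ are slowly varying, uniformly in $m$.*

*Proof.* By symmetry, we may work in $\overline{\mathbb C}_+$.

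*Behavior at infinity.* Put $S=e^{-z}T(\zeta)$. By (3.1) and Proposition 3.2(iv),
$$S(z)\to(-1)^n\kappa_ne^{\delta(\infty)}\sigma,\qquad z\to\infty .\tag{3.3}$$
Thus $\Theta=S/(1+S)$ has a finite real limit at infinity.

*Behavior on the cut.* By scaling, $|\phi''|\le C|\phi'|^2/|\chi|$ away from the turning point $-\sqrt\nu$. Taylor's formula and Cauchy's estimates then give $\phi(\zeta)=\chi+\delta+\eta_1$, with
$$|\eta_1|\le\frac C{|\chi|},\qquad |d\eta_1|\le C\frac{|d\chi|}{|\chi|^2}+C\frac{|d\delta|}{|\chi|}.$$
By (2.4), for $\pm x\ge-1$ the disk of radius $D/2$ about $\phi(\zeta)$ lies in $\mathcal V_\pm$. At $\phi(\zeta)$ we have $\eta_\pm'=O(|\chi|^{-2})$. For $|x|\le2L$ this follows from Cauchy's estimate, and for $|x|>2L$ it is part of Lemma 3.1. Hence, for $\pm x\ge-1$,
$$\frac{e^x\tau_\pm(\zeta)}{(1+e^x)^2}=\sigma b_\pm e^{-i\theta},\qquad b_\pm=(-1)^{n+1}e^{\delta-k}(1+\eta),\tag{3.4}$$
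where
$$|\eta|\le\frac C\mu,\qquad |d\eta|\le C\,\frac{|dx|+d\theta}{|\chi|^2}+\frac C\mu|d\delta| .$$
We have $|\chi|\ge c(\mu+|x|+|\pi N-\theta|)$, so $\int|d\eta|=O(1/\mu)$. By Lemma 2.2, $|dx|/d\theta=1/\rho\le C(1+|x|/\mu)^{3/2}$, so $|d\eta|\le o(1)\,d\theta$. Thus $b_\pm$ is slowly varying on its domain. It is real at $u=0$, and $b_+$ is real at infinity by (3.3).

A direct computation from the definition of $\Theta$ gives, for $\pm x\geq-1$,
$$g=\frac{\sigma b_\pm e^{-i\theta}}{1\pm(1+e^{\mp x})\,\sigma b_\pm e^{-i\theta}} .$$
Take a fixed Lipschitz partition of unity $\omega_+(x)+\omega_-(x)=1$, with $\omega_\pm=0$ for $\pm x\le-1$. Expanding the denominators gives (3.2), with
$$a_m=\sum_\pm\omega_\pm\,\big(\mp(1+e^{\mp x})\big)^{m-1}b_\pm^m .$$

*Number of poles.* The functions $\psi_+$ and $\psi_-$ have no common zero. The poles of $\Theta$ are therefore the zeros of $\Delta=\psi_-(\zeta)+e^z\psi_+(\zeta)$. We follow $\arg\Delta$ along the path that goes from $-y$ to a large $X$ on the upper side of the cut, and then along a half-circle to $-X$.

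On the cut, we write $\Delta=\psi_+(1+e^x+\tau_+)$ for $x\ge0$ and $\Delta=\psi_-(1+e^x-e^x\tau_-)$ for $x\le0$. By (3.4) and Lemma 3.1,
$$\Delta=\kappa\,\phi'(\zeta_0)^{-1/2}e^{-(\chi+\delta)/2}(1+e^x)(1+o(1)).$$
On the half-circle, $\Delta=e^z\psi_+(1+S)$. As $X\to\infty$, this is asymptotic to a constant multiple of $\phi'(\zeta_0)^{-1/2}e^{z/2}$.

In the limit, the exponential factors contribute $\pi N$ on the cut and $0$ on the half-circle. The function $\zeta_0^2-\nu$ has one zero in $\mathbb C_+$ and is negative on $(-\infty,-y]$. So the factor $\phi'(\zeta_0)^{-1/2}$ contributes $-\pi/2$. The total is $\pi n+o(1)$. The lower half-plane contributes the same amount, and $\Delta$ has $n$ zeros. $\square$

## 4 Passage to a rational function

### 4.1 An oscillatory singular integral

We write
$$\widetilde a(t_1)=\frac1{2\pi}\,\mathrm{p.v.}\!\int a(t)\cot\frac{t_1-t}2\,dt$$
for the conjugate function. Since $\theta(\pm\pi)=\pm\pi\nu$, the function $e^{-i\theta}$ is continuous on the circle. We extend $\theta$ to $\mathbb R$ by $\theta(t+2\pi)=\theta(t)+2\pi\nu$.

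**Lemma 4.1.** *If $a$ is slowly varying, then, uniformly on the circle,*
$$(ae^{-i\theta})^\sim=i\,ae^{-i\theta}+o(1),\qquad (ae^{-im\theta})^\sim=O(m),\quad m\ge1 .$$

*Proof.* Fix $M\ge1$. Given $t_1$, let $J=[t_1-h,t_1+h]$ be the interval over which $\theta$ increases by $2M$, and let $\Lambda_J$ be the mean of $\Lambda$ on $J$. By (2.2) and Lemma 2.2, $h\le CM\ell(t_1)/\mu$. In particular, $\ell$ is asymptotically constant on $J$.

*The integral over $J$.* We claim that $\Lambda/\Lambda_J\to1$ in mean square on $J$. The oscillation of $\Lambda_0$ on $J$ tends to zero. The logarithmic term in (2.3) has mean square oscillation $O(\gamma^2)$, which suffices if $\gamma\to0$ or $\Lambda_J\to\infty$. If instead $\gamma\ge c$ and $\Lambda_J\le C$ along a subsequence, then $J$ stays at distance at least $c\,\ell(t_1)$ from $\pm t_0$. The oscillation of the logarithmic term then tends to zero as well.

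The claim and the Cauchy–Schwarz inequality give
$$M\sim\frac{h\mu\Lambda_J}{\ell(t_1)},\qquad \theta(t_1+hs)-\theta(t_1)=Ms+o(1)|s|^{1/2},\quad|s|\le1 .$$
Also $a(t_1+hs)-a(t_1)=o(1)|s|^{1/2}$. The contribution of $J$ to $(ae^{-im\theta})^\sim(t_1)$ is therefore
$$\frac{2i}\pi\,a(t_1)e^{-im\theta(t_1)}\int_0^{mM}\frac{\sin s}s\,ds+o(m).\tag{4.1}$$

*The integral outside $J$.* We first show that, for $L$ large and with $c$ independent of $M$,
$$\theta'(t)\,|t-t_1|\ge cM,\qquad h\le|t-t_1|\le\pi .\tag{4.2}$$
If $|t-t_1|\ge\ell(t_1)$, then $\ell(t)\le C|t-t_1|$ and the left-hand side exceeds $c\mu$. Otherwise $\ell(t)\le C\ell(t_1)$, and (2.3) gives
$$\Lambda_J\le\Lambda(t)+C+C\log\frac{|t-t_1|}h\le C\Lambda(t)\frac{|t-t_1|}h .$$
This again implies (4.2).

Next, on each of the half-lines $\pm u>0$, the function $\theta'(t)\tan\frac{t_1-t}2$ has the form $V(u)\rho$, where $V$ is rational of degree at most $4$. Differentiating in $u$, we have $(V\rho)'=V'(\rho+V\rho'/V')$. By (2.1), the derivative of the last factor is a rational function of bounded degree divided by $\sqrt R$. By Rolle's theorem, $V\rho$ has a uniformly bounded number of intervals of monotonicity.

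Together with (4.2), this shows that $\cot\frac{t_1-t}2\big/\theta'(t)$ has supremum and total variation $O(1/M)$ outside $J$. Since $a$ has bounded variation, one integration by parts shows that the contribution of the complement of $J$ is $O(1/M)$.

Taking $M=1$ gives the second assertion. For the first, take $m=1$ in (4.1), let $L\to\infty$, and then let $M\to\infty$. $\square$

### 4.2 The rational part

Let $r$ be the sum of the principal parts of $\Theta$ and of a constant. We choose the constant so that $F=\Theta-r$ vanishes at the real point where $u=iu_*$. By Proposition 3.5 and the symmetry of $\Theta$, we have $r\in\mathcal R_n$.

**Proposition 4.2.** *Uniformly on $I$, with $u\ge0$,*
$$r-f=2(-1)^{n+1}\sigma\,e^{\operatorname{Re}\delta-k}\cos(\theta-\operatorname{Im}\delta)+o(\sigma).\tag{4.3}$$

*Proof.* By (3.2) and Lemma 4.1, $\widetilde g=ig+o(\sigma)$. Transplanted to the disk, $F$ is holomorphic, continuous up to the boundary, and zero at the center. Hence $\widetilde F=-iF$.

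The error $e=r-f=g-F$ takes the same values on both sides of the cut. So $e$ is an even function of $t$, and $\widetilde e$ is odd. We have
$$\widetilde e=ig+iF+o(\sigma)=i(2g-e)+o(\sigma).$$
Taking even parts gives
$$e(t)=g(t)+g(-t)+o(\sigma)=2\operatorname{Re}g(t)+o(\sigma).$$
Formula (4.3) now follows from (3.2). $\square$

## 5 Proof of the main results

### 5.1 Proof of Theorem 1.1

Since $E_n(y)\le\epsilon_n(y)$, it suffices to bound $\epsilon_n(y)$ from above and $E_n(y)$ from below.

*Upper bound.* Fix $M,K\ge1$ and take
$$Q(u)=-\frac M{(u+iu_*)(u+iKu_*)} .$$
For real $u$ we have $\sqrt R\le|x|+\mu\le u^2+u_*^2$. Hence $|\delta|\le M$, and $Q$ is admissible. Moreover,
$$\operatorname{Re}\delta=M\sqrt R\,\frac{Ku_*^2-u^2}{(u^2+u_*^2)(u^2+K^2u_*^2)}\le\frac MK,\qquad \delta(\infty)=-M .$$
As $k\ge0$, Proposition 4.2 gives
$$\|f-(r-r(\infty))\|_I\le\big(2e^{M/K}+2e^{-M}+o(1)\big)\sigma .$$
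Taking $K=M^2$ with $M$ large, we obtain $\limsup\epsilon_n(y)/\sigma\le2$.

*Lower bound.* Fix $M,K\ge1$, put $w=\sqrt{y+iK}$, and take
$$Q=\frac{M\operatorname{Im}w_1}{\mu}\,(\mathcal P_{w_1}-\mathcal P_w).$$
For $u\ge0$,
$$|\mathcal P_{w_1}-\mathcal P_w|\le\frac{2|w_1-w|}{|u-w_1|\,|u-w|}=\frac{2|w_1-w|\,|u+w_1|\,|u+w|}{|x-i|\,|x-iK|}\le\frac{C_K|w_1|}{1+|x|}.$$
Since $\operatorname{Im}w_1\le C/|w_1|$ and $\sqrt R\le\mu+|x|$, the function $\delta$ is uniformly bounded, and $Q$ is admissible.

From $2\operatorname{Re}w_1\operatorname{Im}w_1=1$, $2\operatorname{Re}w\operatorname{Im}w=K$ and $\sqrt K\le|w|\le\sqrt K|w_1|$, we get
$$\operatorname{Im}w_1\cdot P_{w_1}\ge\frac1{2(1+x^2)},\qquad \operatorname{Im}w_1\cdot P_w\le\frac{C\sqrt K}{K+|x|},$$
with an absolute constant $C$. We also have $c\le\sqrt R/\mu\le1+|x|/\mu$. For $\mu\ge K$, it follows that
$$\operatorname{Re}\delta\ge\frac{cM}{1+x^2}-\frac{CM}{\sqrt K}.$$
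We choose $M$, independently of $K$, so that the first term dominates $k(x)$. Then $\operatorname{Re}\delta-k\ge-CM/\sqrt K$.

As $x$ runs through $I$, the continuous function $\theta-\operatorname{Im}\delta$ goes from $0$ to $(2n+1)\pi$. By (4.3), the error $r-f$ alternates in sign at $2n+2$ points of $I$, where its modulus is at least $(2e^{-CM/\sqrt K}-o(1))\sigma$. If some $r^*\in\mathcal R_n$ had a smaller uniform error, then $r-r^*$ would be a nonzero element of $\mathcal R_{2n}$ with $2n+1$ zeros, which is impossible. Letting $K\to\infty$, we obtain $\liminf E_n(y)/\sigma\ge2$. $\square$

### 5.2 Proof of Theorem 1.3

Take $Q=0$. The number of poles is given by Proposition 3.5. By (4.3),
$$\|f-r\|_I\le(2+o(1))\sigma,\qquad r(\infty)=2(-1)^n\sigma+o(\sigma).$$
Hence $r_n$ differs from $r$ by a constant that is $o(\sigma)$. Theorem 1.1 completes the proof. $\square$

### 5.3 Proof of Corollary 1.4

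(i) For $y=0$ we have $\beta=\infty$, so $L/N$ is a constant. The map $s\mapsto s/(1-s)$ sends $f$ to $e^{-x}$, preserves $\mathcal R_n$, and is bi-Lipschitz near $[0,\frac12]$. Thus $E_n(0)$ is within constant factors of the minimal error for $e^{-x}$ on $[0,\infty)$. The $n$-th root of the latter tends to $H$ by [5]. Theorem 1.1 then gives $L/N=\log(1/H)$.

(ii) If $y\ge n^2$, then (2.6) gives $L=O(n/\log n)$. By (2.5), $L-L_*=O(L^2/y)=o(1)$.

(iii) Let $L_0=\pi^2n/(2\log\pi y)$. Passing to subsequences, we distinguish three cases.

- If $y$ is bounded, then $\beta\to\infty$ and $L/n\to\log(1/H)=2.22\ldots$, whereas $L_0/n<1.44$ for $y\ge10$.
- If $y\to\infty$ and $y/L$ is bounded, then $L\asymp n$ and $L_0=o(n)$.
- If $y/L\to\infty$, then (2.5) gives $L_0\log\pi y\le L(\log(8ey/L)+o(1))$. Hence $L-L_0\ge L\log(L/C)/\log\pi y>0$.

In the first two cases, $L-L_0\to\infty$. The same is true in the third case when $\log y=O(\sqrt n)$, because then $L\ge cn/\log y\ge c\log y$. The assertions follow from Theorem 1.1. $\square$

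## 6 Comparison with numerical values

Two minimax errors are reported in the captions of Figures 1 and 2 of [10]. Both lie in the range $y\ge n^2$ of Corollary 1.4(ii), so we can compare them with the solution of (1.3).

| $n$ | $y$ | error computed in [10] | $L_*$ | $2e^{-L_*}$ | right-hand side of (1.1) |
|---|---|---|---|---|---|
| 3 | 46.8 | $0.1$ | 2.957 | $0.104$ | $0.103$ |
| 25 | 1000 | $4.2\cdot10^{-8}$ | 17.688 | $4.16\cdot10^{-8}$ | $4.4\cdot10^{-7}$ |

The asymptotic formula is within about four percent already for $n=3$. For $n=25$ it agrees with both reported digits, while (1.1) overestimates the error by a factor of ten. The gap comes from the denominator $L_*$ inside the logarithm in (1.3): at accuracy $e^{-L}$, the effective width of the Fermi step is of order $L$ rather than of order one.
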